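\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Weave Realizability for Positive Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be any positive braid word on $N$ strands. We prove that every sequence of mutations of the quiver of $\beta$ can be carried out on free $N$-graphs. Before each step, a Legendrian isotopy without Reeb chords turns the required cycle into a short {\sf I}-cycle. Consequently, every cluster chart for the rainbow closure of $\beta$ comes from a free weave with $N$ sheets. This was known in finite and affine type. The proof keeps the compressing disks Lagrangian for a second symplectic form, removes their excess intersections by curve shortening, and recovers the weave from a foliation by pseudoholomorphic Lagrangian planes.
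\end{abstract}

\maketitle

\section{Introduction}

A positive braid word $\beta$ on $N$ strands determines a Legendrian link $\lambda(\beta)\subseteq(\mathbb{S}^3,\xi_{\rm st})$. It is the rainbow closure of $\beta$, or equivalently the $(-1)$-framed closure of $\beta\Delta^2$, where $\Delta$ is the half twist. The moduli $\mathcal{C}(\beta)$ of microlocal rank-one sheaves for this link has a cluster structure \cite{SW,CW}, and cluster charts are the main tool for telling its exact Lagrangian fillings apart \cite{GSW}. Many fillings can be drawn as $N$-graphs, following Casals and Zaslow \cite{CZ}. An edge between two trivalent vertices of an $N$-graph carries a cycle, called a short {\sf I}-cycle, and flipping that edge induces a cluster mutation. After a few flips, however, the other cycles may run through the graph in complicated ways, and it is not clear that they can be flipped in turn.

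In $A$-type the difficulty does not arise \cite{TZ}. Hughes \cite{Hug} overcame it in $D$-type by finding normal forms for the $3$-graphs involved. He named the resulting property \emph{weave realizability}, and suggested that it might hold for all positive braids. An, Bae and Lee \cite{ABL} realized all seeds by $N$-graphs in types $ADE$ and $\widetilde D\widetilde E$, using the action of Coxeter mutation on the exchange graph. Both arguments rest on structure that a general quiver lacks. Demazure weaves \cite{CGGLSS} exist for all braids, but give only finitely many seeds for each word. See \cite{CC} for recent context.

The strongest result for arbitrary $\beta$ is due to Casals and Gao \cite{CG}: every seed is induced by an embedded exact Lagrangian filling. Their fillings are obtained by Lagrangian disk surgeries, with no control on the projection to the disk, so the construction does not produce $N$-graphs. We show that weaves suffice, and that no extra sheets are needed.

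In Section \ref{sec:initial} we describe an initial free $N$-graph $\Gamma_0(\beta)$ and a basis $\gamma_1,\dots,\gamma_n$ of the first homology of its weave $\Lambda(\Gamma_0(\beta))$. The intersection quiver $Q(\beta)$ is the usual quiver of the plabic fence of $\beta$. A sequence $\mu_{k_1},\dots,\mu_{k_m}$ of mutations of $Q(\beta)$ is \emph{weave realizable} if there are free $N$-graphs
$$\Gamma_0=\Gamma_0(\beta),\quad \Gamma_1',\ \Gamma_1,\quad\dots,\quad\Gamma_m',\ \Gamma_m,$$
all equal near the boundary, with the following properties for $1\le s\le m$.
\begin{enumerate}
\item[(i)] There is a Legendrian isotopy from $\Lambda(\Gamma_{s-1})$ to $\Lambda(\Gamma_s')$, fixed near the boundary and without Reeb chords, that takes the $k_s$-th basis cycle to a short {\sf I}-cycle.
\item[(ii)] The graph $\Gamma_s$ and its basis are obtained from $\Gamma'_s$ by mutation at that {\sf I}-cycle.
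\end{enumerate}

\begin{theorem}\label{main}
For every positive braid word $\beta$, every sequence of mutations of $Q(\beta)$ is weave realizable.
\end{theorem}

Up to the choice of initial weave, the main theorem of \cite{Hug} is the case $\beta=\sigma_1^{n-2}\sigma_2\sigma_1^2\sigma_2$. Passing to microlocal monodromies gives the following strengthening of the existence results in \cite{Hug,ABL,CG}.

\begin{corollary}\label{cor}
Let $\beta$ be a positive braid word on $N$ strands. Every cluster chart of $\mathcal{C}(\beta)$ is induced by a free $N$-graph. Every edge of the cluster exchange graph is induced by two free $N$-graphs that differ by the flip of one edge.
\end{corollary}

\begin{remark}
In $D$-type, \cite{Hug} also makes all basis cycles into short {\sf I}- or {\sf Y}-cycles at once, and lists the Reidemeister moves used. The first feature cannot hold in general. Intersection numbers of short cycles are universally bounded, while a quiver of infinite mutation type acquires arbitrarily many arrows. As for the second, our isotopies come from an existence argument, and we do not break them into elementary moves.
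\end{remark}

The idea of the proof is to fix the filling and look for a new projection. We carry along a second symplectic form $\Omega$, for which the filling is symplectic and the compressing disks are still Lagrangian. Such a form tames an almost complex structure whose holomorphic curves are all Lagrangian for the original form, and for which the filling is holomorphic. Gromov's foliation is then a Lagrangian fibration, and the filling is a branched cover of its base. The main step is to keep $\Omega$ while removing the bigons that a mutation creates. We inflate $\Omega$ along the filling using a hyperbolic metric. The condition that the disks stay Lagrangian then turns out to be the curve shortening equation for their boundaries.

Several ingredients are borrowed. Making a Lagrangian surface symplectic and then holomorphic goes back to Eliashberg and Polterovich \cite{EP}; see also \cite{HI}. The pairs of forms we use are studied in \cite{Gei,Don}, and inflation is due to Lalonde and McDuff \cite{LM}. The description of disk surgery by curves is that of Shende, Treumann and Williams \cite{STW}. From \cite{CG} we use one result about curves on surfaces, stated below as Theorem \ref{thm:CG}. Section 2 sets up these tools, and Section 3 contains the proofs.

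\section{Preliminaries}

We first fix conventions for weaves and construct the initial one. We then treat mutation, for curves and for Lagrangian surfaces, and end with two lemmas on pairs of symplectic forms.

\subsection{$N$-graphs and Weaves}

Let $\D\subseteq\R^2$ be a closed disk with smooth boundary and let $X=T^*\D$. Put $z=x+iy$ and $w=p_x-ip_y$. The Liouville form is $\re(w\,dz)$, and $\omega=\re(dw\wedge dz)$. We orient $X$ by $\omega^2$ and the cotangent fibers by $dp_y\wedge dp_x$. Both are the complex orientations.

An $N$-graph $\Gamma$ records an $N$-sheeted front over $\D$ \cite{CZ}. Edges are transverse crossings of two sheets, colored by their position in the height order. Hexavalent vertices are transverse triple points. At a trivalent vertex, two sheets have the form $f_0\pm\re z^{3/2}$ in a suitable local coordinate. Edges of nonadjacent colors may cross. The front defines the weave $\Lambda(\Gamma)\subseteq J^1\D$, with Lagrangian projection $L(\Gamma)\subseteq X$.

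We call $\Gamma$ \emph{free} if the front can be chosen so that $L(\Gamma)$ is embedded, and we always use such a front. We also require that at each Reeb chord of the boundary link in $J^1\dd\D$, the difference in height increases outward. This lets $L(\Gamma)$ be completed to an embedded filling.

All fillings below are compact, oriented, exact Lagrangian surfaces in $X$ without closed components. Near $\dd X$ they agree, together with their primitives, with one fixed free weave, oriented by $\D$. We write $L\simeq L'$ if they are related by a Hamiltonian isotopy with compact support in the interior of $X$. For embedded fillings, this lifts to a Legendrian isotopy without Reeb chords that is fixed near the boundary.

Suppose a Lagrangian disk meets $L$ cleanly along its boundary $\gamma$. An inward vector $v$ of the disk gives a covector $\iota_v\omega|_{TL}$ conormal to $\gamma$. We always orient $\gamma$ so that this covector points to its left.

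\subsection{The Initial Weave}\label{sec:initial}

We use a model of the usual initial weave in which every basis cycle is an {\sf I}-cycle, possibly long.

Fix a two-valued function $\pm h$ on $\R^2$ with one trivalent vertex and no other zero of $dh$, as follows. It equals $\pm y$ off a closed subset of the half-strip $\{|x|<1,\ y>-1\}$. For $y\gg0$ it equals $\pm y\,h_0(x)$, where $h_0$ is nondecreasing, goes from $-1$ to $1$, and has a simple zero. Its zero set is a tripod, with a left arm, a right arm and an upward leg. To obtain $h$, define it first near the tripod and outside a compact part of the half-strip. What remains of each face is a disk, on whose boundary $|h|$ has one minimum, with inward gradient, and one maximum, with outward gradient. So $|h|$ extends without critical points. Note that $\dd_yh$ is bounded.

Let $\beta=\sigma_{i_1}\cdots\sigma_{i_d}$. Put $I_l=[3l-1,3l+1]$ and $R_l=I_l\times(1,\infty)$. For $1\le j<N$ choose functions $m_j(x)>0$ and $\rho_j(x)$, locally constant for large $|x|$. On $I_l$ we require $(m_j,\rho_j)=(\eps,2)$ if $j=i_l$, and that $(m_j,\rho_j)$ be close to $(1,0)$ otherwise. Apart from this, the choice is generic. Define sheets by
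$$f_1=0,\qquad f_{j+1}-f_j=m_j(x)\bigl(y-\rho_j(x)\bigr).$$
Over $R_l$, with $i=i_l$, replace the sheets $f_i,f_{i+1}$ by
$$\tfrac12(f_i+f_{i+1})\pm\tfrac{\eps}{2}\,h(x-3l,\,y-2).$$
Outside the $R_l$, the derivatives $\dd_yf_j$ increase strictly with $j$. Over $R_l$, for small $\eps$, the $y$-derivatives of the two new sheets stay away from those of all other sheets. Hence the front has no Reeb chords.

Let $\D$ be a large rectangle with rounded corners. The boundary braid has a half twist on each vertical side and $\beta$ on top, and we read it clockwise. Its Reeb chords lie on the horizontal sides, where the nonzero height differences increase with $|y|$. We obtain a free $N$-graph $\Gamma_0(\beta)$ for $\lambda(\beta)$.

The vertices of two consecutive occurrences of $\sigma_i$ are joined by an arc $e$ on which $f_i=f_{i+1}$. It consists of two arms and part of the graph of $\rho_i$. The segments $[df_i,df_{i+1}]$ in the fibers over $e$ sweep out a Lagrangian disk, contained in a translate of the conormal bundle of $e$. The disk is smooth at the ends of $e$, where it is the region inside a parabola. Call these disks $D_1,\dots,D_n$ and their boundaries $\gamma_1,\dots,\gamma_n$. Comparing $p_y$-coordinates as above shows that their interiors miss the filling and one another. The curves $\gamma_j$ have only transverse double points.

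The leg of each tripod lifts to an arc through the branch point. Cutting $L(\Gamma_0(\beta))$ along these arcs leaves $N$ disks, one per sheet. So the surface consists of $N$ disks with one band for each letter, attached in order, and each $\gamma_j$ runs over two consecutive bands of the same index. This is the conjugate surface of the plabic fence of $\beta$, with its face curves, as in \cite[Section 3]{CG}.

\subsection{Mutations of Curves}

A \emph{configuration} on a compact oriented surface $L$ is a collection of embedded oriented closed curves $\gamma_1,\dots,\gamma_n$, with only transverse double points, whose classes form a basis of $H_1(L;\Z)$. An isotopy of a configuration may move each curve separately.

\begin{definition}
A configuration is \emph{coherent} if, for each pair of curves, all their crossings have the same sign. It is \emph{reduced} if no two lifts of its curves to the universal cover have two crossings that occur in the same order along both.
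\end{definition}

Coherence corresponds to sharpness in \cite{Hug}. Being reduced is the analogue of having no bad double crossing in \cite{Pos}. The crossings of two properly embedded lines in the plane alternate in sign. Hence in a coherent configuration any two lifts meet at most once.

The mutation $\mu_k$ of a coherent configuration reverses $\gamma_k$, and applies a Dehn twist about $\gamma_k$ to those $\gamma_j$ with $\langle\gamma_j,\gamma_k\rangle>0$. The twist sends $[\gamma_j]$ to $[\gamma_j]+\langle\gamma_j,\gamma_k\rangle[\gamma_k]$. The other curves are unchanged. This operation depends only on isotopy classes, and it mutates the intersection quiver. The opposite sign convention gives a diffeomorphic configuration.

\begin{theorem}[{\cite[Sections 2--3]{CG}}]\label{thm:CG}
Start with the face curves of a plabic fence, in coherent position. Any finite sequence of mutations can be applied to them, in such a way that after each step the configuration is made coherent again by an isotopy.
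\end{theorem}

Casals and Gao prove this by showing that the associated quiver with potential is rigid in the sense of \cite{DWZ}.

\subsection{Curve Shortening}

Give a compact surface $L$ a metric of constant negative curvature with strictly convex boundary. Under the curve shortening flow, a curve moves with normal velocity equal to its geodesic curvature $\kappa$. We use two theorems about this flow.
\begin{itemize}
\item An embedded noncontractible closed curve stays embedded and in the interior for all time, and its curvature tends to zero \cite{Gra}.
\item Two distinct solutions are tangent only at a discrete set of positive times. Near a tangency they have at least two intersection points just before, and at most one just after \cite{An88,An91}.
\end{itemize}

\begin{lemma}\label{lem:csf}
When a reduced configuration evolves by curve shortening, the left unit conormal lifts of its curves stay disjoint. For large times the curves are pairwise transverse and in minimal position.
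\end{lemma}

\begin{proof}
Work in the universal cover. Intersection points are never created and never split. So any two of them can be followed continuously back to time zero while staying distinct, and their order along each lift does not change. If two conormal lifts met, the curves would have a tangency with matching orientations. Just before it there would be two crossings in the same order along both curves, contradicting the assumption.

A closed curve of small curvature on a hyperbolic surface is $C^1$-close to its geodesic representative. These geodesics are distinct, because the homology classes are independent. They are therefore transverse and in minimal position.
\end{proof}

\subsection{Mutations of $N$-graphs}\label{sec:node}

We describe Lagrangian disk surgery \cite{Pol,Yau,STW} as the passage between the two resolutions of a double point. Consider $\C^2$ with coordinates $(q,p)$ and $\omega=\re(dp\wedge dq)$. Write
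$$u=pq=a+ib,\qquad \log q=\xi+i\theta .$$
Where $q\neq0$, we have
\begin{equation}\label{eq:model}
\re(p\,dq)=a\,d\xi-b\,d\theta,\qquad \im(dp\wedge dq)=da\wedge d\theta+db\wedge d\xi .
\end{equation}
A \emph{profile} is a function $\xi(a)$ on an interval punctured at $0$. It defines a Lagrangian $T_\xi$, the closure of $\{b=0,\ \log|q|=\xi(a)\}$, which we orient by $da\wedge d\theta$. We use three types of profile.
\begin{itemize}
\item Type $0$: $\xi$ is smooth at $0$. Then $T_\xi$ is an annulus with coordinates $(a,\theta)$.
\item Type $1$: $\xi-\log|a|$ is smooth at $0$. Then $T_\xi$ is an annulus with coordinates $(a,\theta')$, where $\theta'=-\arg p$.
\item Nodal type: $\xi=\frac12\log|a|$ near $0$. Near the origin, $T_\xi$ is the union of the planes $p=\pm\bar q$.
\end{itemize}
Suppose two profiles of type $0$ agree near the ends of the interval and have the same integral $\int\xi\,da$. By \eqref{eq:model}, linear interpolation gives an exact isotopy that fixes the ends and the primitive there. The same holds in type $1$. The interpolation preserves upper bounds on $|q|$ and $|p|$.

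A \emph{nodal filling} $L_0$ is an immersed filling with exactly one double point, which is transverse and positive, and at which the two values of the primitive agree. Order the branches. Choose a Darboux chart that takes them to $p=\bar q$ and $p=-\bar q$, respecting orientations. Near $0$, replace the profile by one of type $0$ or of type $1$ with the same integral. This defines the two \emph{resolutions} of $L_0$. The space of germs of such charts is connected, as it retracts to $GL_2^+(\R)$. So the resolutions are well defined up to $\simeq$, and are unchanged when $L_0$ is deformed through nodal fillings.

The angles $\theta$ and $\theta'$ agree for $a>0$ and differ by $\pi$ for $a<0$. We carry curves from type $0$ to type $1$ by the following \emph{half-turn rule}. Outside the neck nothing changes. For an arc crossing the neck, consider its total change of angle as $a$ increases. We add $\pi$ to it if the arc is oriented toward decreasing $a$, and subtract $\pi$ otherwise. The core circle oriented by $-\dd_\theta$ goes to the core circle oriented by $\dd_{\theta'}$. Identify the two annuli using the second kind of arc. Then arcs of the first kind undergo a Dehn twist, so the rule is the mutation of curves at the core.

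\begin{lemma}\label{lem:flip}
Let $L_0$ be a nodal filling whose front is that of an $N$-graph, except at one point. Suppose that there two sheets have the form $f_0\pm\frac12\re z^2$ and no other heights coincide. Then the resolutions of $L_0$ are $\simeq L(\Gamma)$ and $\simeq L(\Gamma')$, for free $N$-graphs related by mutation at a short {\sf I}-cycle. This cycle is the core of the neck, and the mutation acts on cycles by the half-turn rule.
\end{lemma}

\begin{proof}
Subtract $f_0$, so that the branches are $w=\pm z$. Replace them by $z^2-w^2=\eps$, with $\eps$ small and real. The front is $\pm\re\int_{\sqrt\eps}^z\sqrt{z^2-\eps}\,dz$, which is well defined because the period is imaginary. On a fixed annulus it converges to $\pm\frac12\re z^2$ as $\eps\to0$, and we interpolate there. The zero set is the segment joining $\pm\sqrt\eps$, together with four legs. So the two signs of $\eps$ give free $N$-graphs related by a flip.

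In the Darboux coordinates $q=\re z+i\im w$ and $p=\re w-i\im z$, we have
$$z^2-w^2=|q|^2-|p|^2-2ib .$$
The neck is thus some $T_\xi$, of type $0$ for $\eps>0$ and of type $1$ for $\eps<0$. Our interpolation and an interpolation of profiles are both given by small functions on the two branches. The linear path between them is an exact isotopy. Hence these surfaces are the two resolutions.

The disk of vertical segments over the short edge lies in $\{p=0\}$ for $\eps>0$ and in $\{q=0\}$ for $\eps<0$. This gives the stated orientations of the cores. In both cases the angle on the neck is $\arg(z+w)$. Consider the leg asymptotic to $\arg z=\pi/4$. The vertical segments over it lie in $\{b\le0\}$, so its lift is oriented toward increasing $a$. Substituting $z=\sqrt\eps\cosh\zeta$ shows that the lift turns by $\pi/2$ if $\eps>0$ and by $-\pi/2$ if $\eps<0$. This is the half-turn rule. The other legs follow by symmetry. Up to multiples of the core, every arc across the neck is the lift of a leg.
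\end{proof}

\subsection{Pairs of Symplectic Forms}

A $2$-form $\Omega$ is \emph{definite} with $\omega$ if $(\Omega\wedge\omega)^2<\Omega^2\cdot\omega^2$, where $4$-forms are divided by a volume form. This says that the wedge product is positive definite on the span of $\omega$ and $\Omega$. For $\omega=\sum dy_i\wedge dx_i$ and
\begin{equation}\label{eq:blocks}
\Omega=P\,dx_1\wedge dx_2+\textstyle\sum E_{ij}\,dy_i\wedge dx_j+Q\,dy_2\wedge dy_1,
\end{equation}
the condition reads
\begin{equation}\label{eq:def}
PQ+\det E-\tfrac14(\tr E)^2>0 .
\end{equation}

A form $\eta$ that is definite with $\omega$ determines an almost complex structure $J_\eta$. Normalize $\eta$ by the Gram--Schmidt process so that $\eta\wedge\omega=0$ and $\eta^2=\omega^2$, and declare $\omega+i\eta$ to have type $(2,0)$. A real plane is $J_\eta$-complex exactly when both $\omega$ and $\eta$ vanish on it. In particular, \emph{all $J_\eta$-holomorphic curves are $\omega$-Lagrangian.}

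\begin{lemma}\label{lem:linear}
Let $\Omega$ be definite with $\omega$ on $\R^4$. The set of $\eta$ for which $\Omega$ tames $J_\eta$ is convex. It contains an element vanishing on any given $\omega$-Lagrangian plane on which $\Omega$ is nonzero. The same holds for two such planes if, when oriented by $\Omega$, they meet transversely and positively.
\end{lemma}

\begin{proof}
The wedge product has signature $(3,3)$, so $V=\{\omega,\Omega\}^\perp$ has signature $(1,3)$. The form $\Omega$ tames one of $\pm J_\eta$ exactly when its $(1,1)$-part has positive square. Equivalently, the $V$-component of $\eta$ has positive square. This defines two convex sets, exchanged by $\eta\mapsto-\eta$, and ours is one of them. It is invariant under adding multiples of $\Omega$, which proves the claim for one plane.

For two planes, write evaluation on them as the wedge product with decomposable forms $\pi_1,\pi_2$. Scale these so that $\Omega\wedge\pi_1=\Omega\wedge\pi_2>0$. Then $\pi_1-\pi_2$ lies in $V$, and its square $-2\pi_1\wedge\pi_2$ is negative. So it is orthogonal to some $\eta\in V$ in our set. Subtracting a multiple of $\Omega$ makes $\eta$ vanish on both planes.
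\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $\Omega_0,\Omega_1$ be closed $2$-forms near the zero section $Z$ of a vector bundle, with the same pullback to $Z$. Let $Z_0\subseteq Z$ be compact. There is a path of closed forms that starts at $\Omega_0$ and ends at a form equal to $\Omega_1$ near $Z_0$, with the following properties. It is constant outside an arbitrarily small neighborhood of $Z_0$. At each point it stays arbitrarily close to the segment $[\Omega_0,\Omega_1]$. Its forms vanish on every submanifold that is preserved by fiberwise contraction and on which both $\Omega_i$ vanish.
\end{lemma}

\begin{proof}
The radial homotopy formula gives $\Omega_1-\Omega_0=dB$ with $|B|=O(r)$, where $r$ is the fiber norm. The form $B$ vanishes on all the submanifolds in question. Let $\chi_0$ be a cutoff function on $Z$ equal to $1$ near $Z_0$. Let $\chi(r)$ equal $1$ near $0$, vanish for $r\geq\eps$, and satisfy $|\chi'|\le\eps/r$. Take the path $\Omega_0+\nu\,d(\chi_0\chi B)$, $0\le\nu\le1$. The terms containing derivatives of the cutoff functions are $O(\eps)$.
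\end{proof}

\section{Proof of Main Results}

We prove Theorem \ref{main} by induction on the number of mutations. The next two definitions describe what the induction preserves.

\begin{definition}
A closed $2$-form $\Omega$ on $X$ is a \emph{partner} of $\omega$ if it is the endpoint of a path of closed forms $\Omega_t$, $0\le t\le1$, such that:
\begin{enumerate}
\item[(i)] each $\Omega_t$ is definite with $\omega$, and positive on the fibers over $\dd\D$;
\item[(ii)] outside a compact set, all $\Omega_t$ equal $K\,dx\wedge dy+dp_y\wedge dp_x$, for a constant $K>0$;
\item[(iii)] $\Omega_0$ is positive on all fibers of $X$.
\end{enumerate}
\end{definition}

\begin{definition}
An \emph{adapted triple} $(L,\cD,\Omega)$ consists of an embedded filling $L$, a collection $\cD$ of embedded $\omega$-Lagrangian disks $D_1,\dots,D_n$ in the interior of $X$, and a partner $\Omega$. The interiors of the disks must miss $L$ and one another, and the boundaries must form a configuration on $L$. The form $\Omega$ must be positive on $L$ and vanish on each $D_j$.
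\end{definition}

The last condition forces each disk to meet $L$ cleanly, so the curves are oriented. The inductive step is the following statement, which does not refer to $\beta$.

\begin{theorem}\label{technical}
Let $(L,\cD,\Omega)$ be an adapted triple whose configuration is reduced and isotopic to a coherent one. For each $k$ there are an adapted triple $(L',\cD',\Omega')$ and free $N$-graphs $\Gamma,\Gamma'$ such that:
\begin{enumerate}
\item[i.] The configuration of $\cD'$ is reduced. Up to isotopy, it is the mutation $\mu_k$ of the configuration of $\cD$.
\item[ii.] $L\simeq L(\Gamma)$ and $L'\simeq L(\Gamma')$.
\item[iii.] Under these isotopies, $\gamma_k$ becomes a short {\sf I}-cycle of $\Gamma$. Mutation at this cycle takes $\Gamma$ to $\Gamma'$, and the basis given by $\cD$ to the basis given by $\cD'$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{technical}}

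There are four steps. We put $\Omega$ in a normal form near $L$, tighten the curves, perform the surgery, and construct the projection.

\medskip
\noindent\textbf{Step 1: Normal form.}
The first two steps take place near one component of $L$ at a time, so in them we assume that $L$ is connected. Let $\varpi=\Omega|_L$. Choose a metric on $L$ of constant curvature $-c<0$, with strictly convex boundary and with area form $\varpi$. To get one, take a hyperbolic metric with strictly convex boundary, scale it to the right area, and apply Moser's theorem.

Let $r$ be the norm on $T^*L$, let $Y$ be the unit cotangent bundle, and let $\alpha$ be its contact form. We omit pullbacks from the notation. Let $\psi$ be the Levi-Civita connection form on $Y$, equal to $1$ on the counterclockwise generator of the fibers. Then
\begin{equation}\label{eq:struct}
d\psi=c\,\varpi,\qquad \alpha\wedge\varpi=0,\qquad \alpha\wedge d\alpha=-\psi\wedge\varpi .
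\end{equation}
On the conormal lift of a curve with arclength $\ell$, we have $\psi=\kappa\,d\ell$. The curves have only transverse double points, so there is a $1$-form $\vartheta_0$ on $L$ that restricts to $\kappa\,d\ell$ on each of them. Put $\psi_0=\psi-\vartheta_0$. We will arrange that, in a Weinstein neighborhood of $L$,
\begin{equation}\label{eq:normal}
D_j\text{ is the left conormal of }\gamma_j,\qquad \Omega=\varpi-d\bigl(\tfrac12r^2\psi_0\bigr).
\end{equation}

First we choose a complement to $TL$. At a point of $L$, add to $\Omega$ the multiple of $\omega$ that makes it orthogonal to $\omega$ for the wedge product. Let $F$ be the symplectic complement of $TL$ for the resulting form. Orthogonality implies that $F$ is $\omega$-Lagrangian. In the splitting $TL\oplus F$, the matrix $E$ of \eqref{eq:blocks} is scalar, so $Q>0$ by \eqref{eq:def}. Along $\gamma_j$, the plane $TD_j$ is Lagrangian for both forms. It therefore lies in $T\gamma_j\oplus F$, and is the sum of $T\gamma_j$ and the conormal line in $F\cong T^*L$.

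Any other Lagrangian complement is the graph of a symmetric matrix $M$ over $F$, and has $Q$ replaced by $Q-P\det M$. Positivity of this number is preserved when $M$ is scaled toward $0$. We can therefore modify $F$ near $\dd L$, keeping $Q>0$, so that it becomes tangent to the fibers of $X$. Choose a Weinstein chart whose fibers are tangent to $F$, and which is fiberwise translation near $\dd L$.

Next we straighten the disks. Choose coordinates $(x_1,x_2)$ near $\gamma_j$ in which $\gamma_j=\{x_2=0\}$ and the other curves have $x_1$ constant. Near its boundary, $D_j$ is the graph over the conormal of the differential of a function $G(x_1,y_2)=O(y_2^3)$. Extend $G$ across $y_2=0$ and cut it off in $x_2$. Its Hamiltonian flow, in the appropriate direction, takes $D_j$ to the conormal near $L$. The flow fixes $\{y_2=0\}$ to first order, and this hypersurface contains $L$ and the other conormals. So we can correct the chart for one disk after another.

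Finally, apply Lemma \ref{lem:cutoff} with $Z=L$ to pass from $\Omega$ to the form in \eqref{eq:normal}. Both forms vanish on the left conormals. In orthonormal frames along $L$, the segment between them has data
$$\bigl(1,\ (1-\nu)E,\ (1-\nu)Q+\nu\bigr),\qquad 0\le\nu\le1,$$
in the notation $(P,E,Q)$ of \eqref{eq:blocks}. Since $Q>0$, all these satisfy \eqref{eq:def} and are positive on the fibers over $\dd\D$. The triple thus remains adapted, and \eqref{eq:normal} holds.

\medskip
\noindent\textbf{Step 2: Tightening.}
We now keep $L$ fixed and change $\cD$ and $\Omega$, so that the curves are isotoped into minimal position.

By Lemma \ref{lem:csf}, curve shortening for a long time $\tau_1$ brings the curves into minimal position through disjoint conormal lifts. Perturb the isotopy slightly near time $\tau_1$ to remove any triple points. Choose $\vartheta_1$ and $\psi_1=\psi-\vartheta_1$ for the final curves as in Step 1. Define $T$ by $\log(1+cT)=c\tau_1$.

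Here is the basic computation. On $[0,T]\times Y$, consider
$$\varpi+d(t\psi)=(1+ct)\varpi+dt\wedge\psi .$$
Suppose a curve moves to its left with speed $v$. On the trace of its conormal lift, this form restricts to
\begin{equation}\label{eq:key}
\bigl(\kappa-(1+ct)v\bigr)\,dt\wedge d\ell .
\end{equation}
The trace is therefore Lagrangian exactly when the curve evolves by curve shortening in the time $\tau=c^{-1}\log(1+ct)$.

We need the motion to stop at both ends. Let $\chi:[0,T]\to[0,1]$ vanish near the endpoints and equal $1$ on $[\delta,T-\delta]$. Parametrize the isotopy so that $d\tau/dt$ is a constant multiple of $\chi/(1+ct)$. The constant is $1+O(\delta)$. Let $\Lambda_t\subseteq Y$ be the conormal link at time $t$. Put
$$A^\circ_t=\psi-(1-\chi(t))\,\vartheta_i,\qquad \varpi_t=\varpi+\int_0^t dA^\circ_{t'}\,dt',$$
where $i=0$ for $t<T/2$ and $i=1$ otherwise. Then $\varpi_t=(1+ct)\varpi+O(\delta)$ is an area form on $L$.

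By \eqref{eq:key}, the closed form $\varpi_t+dt\wedge A_t^\circ$ restricts on the trace of $\Lambda_t$ to $dt\wedge e_t$, for a $1$-form $e_t$ on $\Lambda_t$ that vanishes for $t$ near $0$ and $T$. We can make $e_t$ as small as we like, by first choosing the perturbation small and then $\delta$ small. Now $e_t$ extends to a small \emph{closed} $1$-form on $Y$, smoothly in $t$ and by zero near the endpoints. Indeed, the classes $[\gamma_j]$ are independent, so its periods are those of a small closed form on $L$. The remainder is the differential of a small function on $\Lambda_t$, which we extend to $Y$. Subtract this extension from $A_t^\circ$ and call the result $A_t$. It is still positive on the fibers of $Y$. The form
$$\widetilde\Omega=\varpi_t+dt\wedge A_t$$
is closed and vanishes on the trace. It equals $\varpi+d(t\psi_0)$ near $t=0$, and $\varpi_T+d((t-T)\psi_1)$ near $t=T$. Extend it to small negative $t$ by the first of these formulas.

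We insert this collar next to $L$. Write $r=e^s$, so that $\omega=d(e^s\alpha)$. Given $\eps>0$, choose $r_0$ with $r_0^2<\eps$ inside the neighborhood where \eqref{eq:normal} holds. Choose a function $t(s)$ with
$$-\eps\le t'(s)<0,\qquad t=-\tfrac12r^2\ \text{ near }r=r_0,\qquad t=T-\tfrac12r^2\ \text{ near }r=0 .$$
Let $\widehat\Omega$ be the pullback of $\widetilde\Omega$ on $\{0<r\le r_0\}$, and let it be $\Omega$ further out. Near $r=0$ it equals $\varpi_T-d(\frac12r^2\psi_1)$, so it extends smoothly over $L$.

In the same region, replace the conormal cylinders by the trace of $\Lambda_{t(s)}$. This gives embedded disks $\widehat D_j$ with disjoint interiors, on which $\widehat\Omega$ vanishes. They need not be $\omega$-Lagrangian. However, each $\Lambda_t$ is Legendrian, so there is a function $H$ on $[0,T]\times Y$, supported in the interior, such that $\alpha+H\,dt$ vanishes on the trace. The $\widehat D_j$ are then Lagrangian for $\omega_1$, where
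$$\omega_\nu=\omega+\nu\,d(e^sH\,dt),\qquad 0\le\nu\le1 .$$

We claim that for small $\eps$, all the pairs
\begin{equation}\label{eq:pairs}
\bigl(\omega,\ (1-\nu)\Omega+\nu\widehat\Omega\bigr)\qquad\text{and}\qquad\bigl(\omega_\nu,\ \widehat\Omega\bigr)
\end{equation}
are definite. Along $L$ this follows from \eqref{eq:def}. On $\{0<r\le r_0\}$, the second member of each pair has the form
$$\Omega^*=\varpi^*_s-g(s)\,ds\wedge A^*_s,\qquad 0<g\le\eps .$$
Here $\varpi^*_s$ is an area form on $L$, and $A_s^*$ is positive on the fibers of $Y$. Both range over compact families that do not depend on $\eps$. Divide $4$-forms by $ds\wedge\alpha\wedge d\alpha$. By \eqref{eq:struct}, there is a constant $C$, independent of $\eps$, such that
$$(\Omega^*)^2\ge g/C,\qquad |\omega\wedge\Omega^*|\le C\,r\,g,\qquad \omega^2=2r^2 .$$
The middle estimate holds because $\omega\wedge\varpi_s^*=0$. For the second family in \eqref{eq:pairs} we have $g=|t'|$, so $\omega_\nu-\omega=O(rg)$. The same estimates then hold for $\omega_\nu$, with $\omega_\nu^2\ge r^2$. In all cases, the square of the mixed term is at most $C^3\eps$ times the product of the other two. This proves the claim.

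In particular each $\omega_\nu$ is symplectic. Moser's theorem gives an isotopy $\phi_\nu$ with $\phi_\nu^*\omega_\nu=\omega$, compactly supported away from $L$ and $\dd X$. Every $\Omega^*$ is positive on the fibers of $T^*L$, which near $\dd X$ are the fibers of $X$. So the first family in \eqref{eq:pairs}, followed by $\phi_\nu^*\widehat\Omega$, shows that $\phi_1^*\widehat\Omega$ is a partner. The triple
$$\bigl(L,\ \{\phi_1^{-1}\widehat D_j\},\ \phi_1^*\widehat\Omega\bigr)$$
is adapted, and we rename it $(L,\cD,\Omega)$. It satisfies \eqref{eq:normal} with $\varpi_T,\psi_1$ in place of $\varpi,\psi_0$. Its curves are in minimal position and isotopic to a coherent configuration. Hence they are coherent.

\medskip
\noindent\textbf{Step 3: Surgery.}
Choose coordinates $(\theta,x)$ on an annulus around $\gamma_k=\{x=0\}$. Arrange that the other curves cross it in arcs $\{\theta=\theta_l\}$, where the $\theta_l$ are distinct and lie in $(0,1)$, and that $D_k=\{x=y_\theta=0,\ y_x\geq0\}$ near $L$. Regard $(1-y_x,\theta)$ as polar coordinates on a plane, with dual coordinates $(x,y_\theta)$. By the relative Weinstein theorem, this chart extends over $D_k$. In the notation of Section \ref{sec:node}, we obtain
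$$D_k=\{p=0,\ |q|\le1\},\qquad L=\{|q|=1,\ b=0\}.$$
The other disks meet the chart in half-fibers $\{q=e^{i\theta_l},\ \pm b\geq0\}$. We call these \emph{upper} or \emph{lower} pieces, according to the sign. Choose the direction of $\theta$ so that $L$ is oriented by $da\wedge d\theta$. Then $\gamma_k$ is oriented by $-\dd_\theta$, upper arcs by $-\dd_a$, and lower arcs by $\dd_a$. By coherence, all pieces of any one disk are of the same kind.

We may assume that $\Omega=\im(dp\wedge dq)$ near $D_k$. Indeed, by \eqref{eq:normal}, $\Omega$ vanishes on the full conormal of $\gamma_k$ near $L$, hence on a slightly larger disk $Z\subseteq\{p=0\}$. Along $Z$ both forms have $P=0$, and \eqref{eq:def} says that $E$ has no real eigenvalue. Such matrices form two convex sets, distinguished by the sign of $\det(v,Ev)$. Taking $v$ tangent to $\gamma_k$ shows that this sign is fixed by the sign of the form on $L$. So both forms lie in the same convex set. Both are positive on $L$ and vanish on the half-fibers. Lemma \ref{lem:cutoff} now gives the assertion, with the triple still adapted.

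Multiply $p$ by a large constant, which rescales both model forms by the same harmless factor. We may then assume that the description above holds on $W=\{|q|\le1+\eps_0,\ |p|\le4\}$.

For small $\delta>0$, consider the complex curve
\begin{equation}\label{eq:piece}
q=e^{i\theta_l}\frac{u}{u+i\delta},\qquad p=e^{-i\theta_l}(u+i\delta),\qquad \im u\geq0 .
\end{equation}
It is embedded and Lagrangian for both forms. For $u\ne0$ it is the graph
\begin{equation}\label{eq:graph}
\xi=\dd_aS,\qquad \theta=\theta_l-\dd_bS,\qquad\text{where}\quad S(u)=-\re\int_0^u\log(1+i\delta/v)\,dv .
\end{equation}
The function $S$ is continuous at $0$. As $\delta\to0$, it tends to zero with all derivatives on $\{\frac12\le|u|\le3\}$. Let $\chi(|u|)$ equal $1$ for $|u|\le1$ and $0$ for $|u|\geq2$. Replace each upper piece by the surface given by \eqref{eq:piece} for $|u|\le1$, and by \eqref{eq:graph} with $\chi S$ in place of $S$ for $|u|\geq1$. This surface is $\omega$-Lagrangian by \eqref{eq:model}. Modify the lower pieces in the symmetric way, using $(q,p)\mapsto(\bar q,\bar p)$. This defines $D_j'$ for $j\neq k$.

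All the new pieces have boundary on $T_\xi$, where $\xi(a)=\dd_a(\chi S)(a,0)$. This profile has integral zero, and $|p|^2=a^2+\delta^2$ for $|a|\le1$, so it has type $1$. Let $L'$ be the filling obtained by inserting $T_\xi$ in $L$, and put $D'_k=\{q=0,\ |p|\le\delta\}$.

The interiors of upper and lower pieces lie in $\{b>0\}$ and $\{b<0\}$, while $T_\xi$ and $D_k'$ lie in $\{b=0\}$. Two pieces of the same kind differ by a rotation and are disjoint. Hence the new disks are embedded, and their interiors miss $L'$ and one another.

On a new upper piece, $\Omega$ restricts to $-(\dd_a^2+\dd_b^2)(\chi S)\,da\wedge db$. This form is supported in $\{1\le|u|\le2\}$ and tends to zero with $\delta$. Integrating in $\arg u$, we write it on the half-plane as $-dB$, where $B$ is a small $1$-form on the $u$-plane supported in $\{\frac12<|u|<3\}$. Add $d(\chi_lB)$ to $\Omega$, where the $\chi_l(q)$ are fixed bump functions with small disjoint supports, equal to $1$ near $e^{i\theta_l}$. Do the same for the lower pieces. For small $\delta$, the resulting form $\Omega'$ is a partner, is positive on $L'$, and vanishes on all the new disks. So $(L',\cD',\Omega')$ will be adapted once we know that its curves form a configuration.

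For $|a|\le1$, the upper and lower arcs in $L'$ are respectively
$$\theta'=\theta_l-\arg(a+i\delta)\qquad\text{and}\qquad\theta'=\theta_l+\arg(a+i\delta).$$
They follow the half-turn rule, as does $\gamma_k'=\dd D_k'$. So the new curves are the mutation $\mu_k$ of the old ones. Each upper arc crosses each lower arc once, transversely and always with the same sign. The crossing is not on $\gamma_k'$, because no two of the $\theta_l$ differ by $\pi$. Thus we have a configuration.

To see that it is reduced, cut the universal cover of $L'$ along the lifts of the two boundary circles of the annulus. The regions form a tree. A lift of $\gamma_j'$, $j\neq k$, crosses all lifted annuli in the same direction, so it visits each region at most once. Two such lifts meet at most once in each region, by coherence outside the annulus and by the previous paragraph inside it. If one curve is upper and the other lower, they visit their common regions in opposite orders. If one curve misses the annulus, its lift lies in a single region. If both are of the same kind, or if one of them is $\gamma_k'$, then all their crossings have the same sign, so their lifts meet at most once. This proves (i).

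Finally, choose a nodal profile with support in $(-3,3)$ and integral zero whose surface lies in $W$. This is possible because its negative part can be confined to a short interval. Inserting it in $L$ gives an immersed filling $L_0$, on which $\Omega$ is positive by \eqref{eq:model}. The double point is positive. Indeed, the standard K\"ahler form $\eta$ of $\C^2$ vanishes on both planes $p=\pm\bar q$, and $\Omega$ tames one of $\pm J_\eta$. So $L_0$ is a nodal filling. By interpolation of profiles, its resolutions are $\simeq L$ and $\simeq L'$.

\medskip
\noindent\textbf{Step 4: The projection.}
By Lemma \ref{lem:flip}, parts (ii) and (iii) follow from the next lemma.

\begin{lemma}\label{lem:weave}
Let $L_0$ be a nodal filling on which some partner is positive. Then $L_0$ can be deformed, through nodal fillings, to one satisfying the hypothesis of Lemma \ref{lem:flip}.
\end{lemma}

\begin{proof}
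\emph{Almost complex structures.} Let $\Omega_t$ be the path in the definition of the partner. Choose structures $J_t=J_{\eta_t}$ tamed by $\Omega_t$ such that:
\begin{itemize}
\item $J_t$ is the standard structure of the coordinates $(z,w)$ for large $|w|$;
\item the fibers over a thin collar $U$ of $\dd\D$ are $J_t$-holomorphic for all $t$;
\item all fibers are $J_0$-holomorphic, and $L_0$ is $J_1$-holomorphic.
\end{itemize}
These are linear conditions on $\eta_t$. At most two planes are prescribed at any point. Two occur only at the node and along $L_0$ over $U$, and there they meet positively. Lemma \ref{lem:linear} gives local solutions, which we patch by a partition of unity.

\emph{The foliation.} Compactify $X$ to $\overline X=\D\times\C\mathbb{P}^1$. The $J_t$ extend. They are still tame once $dp_y\wedge dp_x$ is replaced, for very large $|w|$, by an area form that extends over $\infty$. We apply Gromov's foliation argument \cite{Gro}, \cite[Section 9.4]{MS}. By positivity of intersections, a $J_t$-sphere in the fiber class is either a fiber over $U$ or is disjoint from all such fibers. So the boundary causes no loss of compactness. There is no bubbling, because the fiber class generates $H_2(\overline X)$. By adjunction and automatic transversality, these spheres are embedded and pairwise disjoint, and each has a neighborhood foliated by them. Their union is open and closed. Hence they foliate $\overline X$, smoothly in $t$.

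Each leaf meets the holomorphic section $\D\times\{\infty\}$ once, transversely. Sending a leaf to that point defines a fibration $\pi_t:X\to\D$ by $\omega$-Lagrangian planes. It is the standard projection over $U$, and everywhere for $t=0$.

\emph{Straightening the foliation.} The Hamiltonian vector fields of the two components of $\pi_t$ commute and span the leaves. They are also complete. Indeed, in the coordinate $v=1/w$, the Poisson tensor of $\omega$ is a constant multiple of $\re(v^2\dd_v\wedge\dd_z)$. So the vector fields extend smoothly to the compact leaves and vanish at infinity. The resulting action of $\R^2$ on each plane is transitive with discrete stabilizer, hence free.

Choose sections of $\pi_t$ that equal the zero section near $\dd\D$ and for $t=0$. Make them Lagrangian by translating by minus the pullback of the Liouville form, which vanishes in those places. Acting on these sections gives symplectomorphisms $\Phi_t:T^*\D\to X$ that take cotangent fibers to fibers of $\pi_t$. They are the identity for $t=0$ and near $\dd X$. Since $X$ is simply connected and $\dd X$ is connected, they are generated by Hamiltonians vanishing near $\dd X$. Replace $L_0$ by $\Phi_1^{-1}(L_0)$. Now $L_0$ and all cotangent fibers are holomorphic for one structure $J$, and $\omega(J\cdot,J\cdot)=-\omega$.

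\emph{Branch points.} The fibers are holomorphic, so $J$ induces a complex structure on their normal spaces. In a conformal coordinate on $L_0$, the projection to $\D$ therefore solves a linear Cauchy--Riemann equation with variable coefficients. It is nonconstant on each component. By the Carleman similarity principle \cite[Section 2.3]{MS}, its first nonconstant Taylor term at any point is a holomorphic monomial, of some degree $m\geq1$. So the projection is an orientation-preserving local diffeomorphism away from finitely many points, at which $m\geq2$ and $L_0$ is tangent to the fiber.

Near such a point, $L_0$ is the graph of $dG$ over the fiber, for a function $G$. Let $\zeta$ be a $J$-linear coordinate on the fiber, centered at the point. The leading term of the projection is holomorphic, and $\omega(J\cdot,\cdot)=\omega(\cdot,J\cdot)$. Hence the leading term of the Hessian of $G$ is trace-free, and
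$$G=\text{affine}+\re(C\zeta^{m+1})+O(|\zeta|^{m+2}),\qquad C\neq0 .$$
Cut off the remainder at a small radius. The Hessian of the leading term dominates, so the Hessian determinant stays negative for $\zeta\ne0$. If $m>2$, add a small multiple of $\re\zeta^2$, cut off within the region where $G$ is now harmonic. This splits the critical point into $m-1$ critical points with $m=2$, and we cut off the remainders again. At every critical point, $G$ is now an affine function plus $\re(C\zeta^3)$. Its Legendre transform is the front of a trivalent vertex.

These changes are exact and $C^1$-small, so there is still exactly one double point, transverse and positive. We can move each branch point slightly in the base, and change its height, by adding to $G$ an affine function that is cut off away from the critical points. In this way the branch points and the node get distinct images in $\D$. Throughout, we keep the two values of the primitive at the node equal. To do so, add on one branch a small multiple of a fixed function that is constant near the node and whose differential is supported away from the critical points.

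\emph{The front.} The surface is now a simply branched cover of $\D$ of degree $N$. Away from the node it is embedded, so distinct sheets have distinct differentials and cross transversely. At the node, the difference of the two sheets has a nondegenerate critical point with value zero. It is a saddle because the node is positive. By the Morse lemma, the two sheets are $f_0\pm\frac12\re z^2$.

Finally, perturb the sheets generically, keeping this difference near the node and the local models at the branch points. Then triple points and crossings of disjoint pairs of sheets are transverse, and there are no higher coincidences. No further heights coincide over the branch points or the node. This is the front required in Lemma \ref{lem:flip}.
\end{proof}

This completes the proof of Theorem \ref{technical}.\hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

Let $L=L(\Gamma_0(\beta))$, and let $\cD$ consist of the disks of Section \ref{sec:initial}. We check the hypotheses of Theorem \ref{technical}.

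\medskip
\noindent\textbf{The initial partner.}
Let $e_j\subseteq\D$ be the arc under $D_j$. Wherever two disks meet, their arcs are transverse. So we can choose a function $\ell_j$ near $e_j$ that restricts to a coordinate on $e_j$, and is constant along $e_{j'}$ near the image of each point of $D_j\cap D_{j'}$. The disk $D_j$ lies in a strip ruled by lines in the fibers. Integrating along these lines, we find a function $G_j$ with
$$(dp_y\wedge dp_x)|_{D_j}=d(G_j\,d\ell_j)|_{D_j}.$$
Extend $G_j$ to $X$ with support close to $D_j$. Then $G_j\,d\ell_j$ vanishes on the other disks. Put
$$\Omega=K\,dx\wedge dy+dp_y\wedge dp_x-\sum_jd(G_j\,d\ell_j).$$
This form vanishes on every disk and is positive on every fiber. As $K\to\infty$, we have $\Omega^2=K\omega^2+O(1)$ and $\Omega\wedge\omega=O(1)$. So $\Omega$ is a partner for large $K$, with a constant path. At the branch points, $L$ is tangent to the fiber with the same orientation. Elsewhere $dx\wedge dy$ is positive on $L$. Hence $\Omega$ is positive on $L$ for large $K$, and the triple is adapted.

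\medskip
\noindent\textbf{The initial configuration is reduced.}
Say that a curve has level $i$ if it joins two letters $\sigma_i$. It runs from left to right on sheet $i$ and back on sheet $i+1$. Two curves of the same level cross at most once. Curves whose levels differ by more than one are disjoint. Curves of levels $i$ and $i+1$ share no band, so their lifts share at most one lifted sheet, and they cross that sheet in opposite directions.

\medskip
\noindent\textbf{The induction.}
Given $k_1,\dots,k_m$, apply Theorem \ref{technical} repeatedly. At each stage the configuration is reduced by part (i), and isotopic to a coherent one by Theorem \ref{thm:CG}. We obtain fillings $L=L^{(0)},L^{(1)},\dots,L^{(m)}$. The $s$-th application also gives free $N$-graphs $\Gamma_s'$ and $\Gamma_s$, related by mutation at the $k_s$-th cycle, with
$$L(\Gamma_s')\simeq L^{(s-1)},\qquad L(\Gamma_s)\simeq L^{(s)} .$$
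Thus $L(\Gamma_{s-1})\simeq L(\Gamma'_s)$, compatibly with the bases. The Legendrian lifts of these isotopies show that the sequence is weave realizable.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

We first identify the chart of $\Gamma_0(\beta)$. A sheaf on this weave gives a flag $F_\infty$ along the bottom of $\D$, and flags $F_0,\dots,F_d$ along the top. Over a vertical line that avoids the $R_l$, any two sheets cross exactly once. So each $F_l$ is opposite to $F_\infty$. In a basis adapted to $F_0$ and $F_\infty$, we can therefore write
$$F_l=x_{i_1}(t_1)\cdots x_{i_l}(t_l)\,F_0,\qquad t_l\in\C^*,$$
where the $x_i(t)$ are the elementary unipotent matrices fixing $F_\infty$. The microstalks on the sheets are the graded pieces of $F_\infty$, and passing through the $l$-th branch point identifies two of them by the factor $\pm t_l$. With the usual conventions for signs and orientations, the monodromy of the cycle joining the letters $l$ and $l'$ is thus $t_{l'}/t_l$. These are the cluster $X$-coordinates of the standard initial seed \cite{SW,CW}.

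A Legendrian isotopy fixed near the boundary preserves the chart and the monodromies \cite{GKS,CZ}. Mutation at a short {\sf I}-cycle changes them by the corresponding cluster transformation \cite[Section 7.2]{CZ}. So in Theorem \ref{main}, the graph $\Gamma_m$ induces the seed obtained by applying $\mu_{k_1},\dots,\mu_{k_m}$ to the initial one, and $\Gamma_m'$ induces the preceding seed. Every seed and every edge of the exchange graph occurs in this way.\hfill$\Box$

\subsection{Further Study}

We have not treated $(-1)$-framed closures of braids that contain no full twist, which correspond to general braid varieties \cite{CGGLSS}. Theorem \ref{technical} applies to them as stated. One would still need an initial adapted triple with reduced curves, and the analogue of Theorem \ref{thm:CG} for it.

The proof of Lemma \ref{lem:weave} also applies without a node. It shows that any embedded filling on which a partner is positive is Hamiltonian isotopic to the projection of a free weave. We do not know whether every filling of $\lambda(\beta)$ admits such a partner. For $N=2$ the free graphs in question are trivalent trees, so a positive answer would give the $A$-type case of the classification conjectured in \cite{Cas}.

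\end{document}
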